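\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand*{\Catt}{\ensuremath{\mathsf{Catt}}}
\newcommand*{\Cattsa}{\ensuremath{\mathsf{Catt_{sa}}}}
\newcommand*{\Cattsua}{\ensuremath{\mathsf{Catt_{sua}}}}
\newcommand*{\Coh}[3]{\mathsf{coh}\,(#1:#2)[#3]}
\newcommand*{\comp}{\mathsf{comp}}
\newcommand*{\sub}[2]{#1\llbracket #2\rrbracket}
\newcommand*{\ub}[1]{\langle #1\rangle}
\newcommand*{\supp}{\mathsf{supp}}
\newcommand*{\ty}{\mathsf{ty}}
\newcommand*{\id}{\mathsf{id}}
\newcommand*{\rto}{\rightsquigarrow}
\newcommand*{\bd}{\delta_j^\epsilon}

\begin{document}

\title{\bf Normalising Strictly Associative Infinity Categories\\
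by Removing Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The type theory \(\Cattsa\) of Finster, Rice and Vicary describes
  \(\infty\)-categories whose associators are strict. Its main theorem says
  that a reduction called insertion is terminating and confluent and generates
  definitional equality, so that typechecking is decidable. We give a short,
  self-contained proof. Writing pasting diagrams as words turns insertion into
  the removal of redundant brackets. Once implicit arguments are erased,
  insertion is confluent with no typing hypothesis, and a valid normal form can
  be recovered from its erasure.

  The original text is ambiguous about whether unary composites may be
  inserted. We show that confluence fails if they may, and that the whole
  theorem holds again after adding the usual disc removal rule.
\end{abstract}

\section{Introduction}
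\label{sec:intro}

From dimension \(3\) onwards, the laws of a weak higher category cannot all be
made strict without loss~\cite{simpson}. Some of them can: every tricategory is
equivalent to a Gray category, in which only interchange is weak~\cite{gps}.
The type theory \(\Catt\) of Finster and Mimram~\cite{fm} offers a way to study
such partial strictness in all dimensions. Its terms are the operations of a
weak \(\infty\)-category, and a law is made strict by imposing a definitional
equality. This was done for units by Finster, Reutter, Rice and
Vicary~\cite{su}, and for associativity by Finster, Rice and Vicary~\cite{sa}.

The latter theory, \(\Cattsa\), rests on \emph{insertion}, a reduction which
merges a composite into the operation that takes it as an argument. The main
theorem of~\cite{sa} has three parts:
\begin{itemize}
\item reduction is strongly normalising;
\item on valid syntax it is confluent and generates definitional equality;
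\item equality of valid terms, and typechecking, are decidable.
\end{itemize}
The proof there uses surgery on labelled trees, a pushout property of
insertion, an ordinal measure, a class of regular terms, and a family of
equalities indexed by dimension. Later work~\cite{sua,thesis} treats a theory
\(\Cattsua\) with both strict units and strict associators. It also works with
trees, proves confluence by induction on dimension and subterms, and has most
of its technical lemmas formalised in Agda.

Two observations let us dispense with this apparatus for \(\Cattsa\). The first
is that a pasting diagram is an unbracketed expression such as
\(\alpha *_1 \beta *_0 \gamma\), in which higher operators bind more tightly.
Insertion deletes exactly the brackets that this convention makes redundant.
The combinatorics then comes down to one fact: deleting such brackets commutes
with taking boundaries. The second is that typing matters for confluence only
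through the \emph{implicit} arguments of a term, those which are not locally
maximal. Two orders of insertion may keep different copies of such an argument,
and typing is what makes the copies agree. We therefore erase these arguments,
prove confluence of what is left, and restore them at the end.

\subsection{Contributions and Related Work}
\label{sec:contrib}

The three parts above are Theorems~\ref{thm:sn}, \ref{thm:main}
and~\ref{thm:check}. We prove the facts about typing on which they depend,
including that insertion preserves the support conditions. The only outside
theorem we use is Newman's lemma~\cite{newman}: a strongly normalising, locally
confluent relation is confluent.

One point in the statement needs care. The confluence section of~\cite{sa} at
one place takes unbiased composites to have several locally maximal variables,
and at another allows a composite over a disc to be inserted. We follow the
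first reading. Section~\ref{sec:unary} shows that confluence is false under the
second, and proves all three parts for it once disc removal~\cite{su} is added.
We make no claim about decidability for the non-confluent variant, or about
\(\Cattsua\).

Several ingredients come from earlier work. Our words are the tables of
dimensions of~\cite{maltsiniotis} labelled by cells, and are close to the Dyck
words of~\cite{su}. Flattening them is a special case of the multiplication of
the free strict \(\infty\)-category monad~\cite{batanin}. Omitting implicit
arguments is a customary shorthand for \(\Catt\) terms, which we turn into a
rewriting system. Our termination proof separates the steps inside types from
the others, as is done in~\cite{sua,thesis}. The results of
Section~\ref{sec:prop-eq}, Lemma~\ref{lem:unbiased}(b), the two overlaps of
insertions and the typechecking algorithm have counterparts
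in~\cite{sa,sua,thesis}.

\section{\textsf{Catt}}
\label{sec:catt}

We recall the base theory, presenting its pasting contexts as words.

\subsection{Syntax}

A context is a list of distinct variables with declared types. Terms and types
are given by
\[
  s,t ::= v \mid \Coh \Delta A \sigma
  \qquad\qquad
  A ::= \star \mid s \to_A t .
\]
In a \emph{coherence} \(\Coh\Delta A\sigma\), the context \(\Delta\) is a
pasting context (see below) and \(A\) is a type in its variables. The
substitution \(\sigma\) assigns a term, called an \emph{argument}, to each of
these variables. The variables of \(\Delta\) are bound, and \(\equiv\) is
identity up to renaming them.

The dimension of a type is the number of arrows above \(\star\), and that of a
variable is the dimension of its type. We regard a type \(A\) of dimension
\(n\) as the list of its \emph{components} \(A_j^\epsilon\), for \(j<n\) and
\(\epsilon\in\{-,+\}\), so that its outermost arrow goes from \(A_{n-1}^-\) to
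\(A_{n-1}^+\). The immediate subterms of a coherence are its arguments and the
components of its type.

Substitution is defined by \(\sub v\theta\equiv\theta(v)\) and
\(\sub{\Coh\Delta A\sigma}\theta\equiv\Coh\Delta A{\sub\sigma\theta}\), and is
associative. Here and throughout, operations and equalities on terms extend to
types and substitutions one term at a time.

\subsection{Pasting Contexts and Globular Properties}

For a cell \(a\) of a globular set, write \(\delta_j^-a\) and \(\delta_j^+a\)
for its \(j\)-dimensional source and target, with \(\bd a=a\) when
\(j\geq\dim a\). These cells, including \(a\), are the \emph{faces} of \(a\).

\begin{definition}
  A \emph{word} in a globular set \(G\) is an expression
  \[ w = a_0 *_{k_1} a_1 *_{k_2}\cdots *_{k_r} a_r \qquad (r\geq 0) \]
  in cells of \(G\), such that \(a_{i-1}\) and \(a_i\) have dimension greater
  than \(k_i\) and \(\delta_{k_i}^+a_{i-1}=\delta_{k_i}^-a_i\). We call the
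  \(a_i\) its \emph{letters} and the numbers \(k_i\) its \emph{operators}. Its
  dimension is \(\max_i\dim a_i\).
\end{definition}

A \emph{pasting context} \(\Delta\) is the globular set freely generated by a
word \(x_0*_{k_1}\cdots*_{k_r}x_r\), which we also call \(\Delta\). Each cell
is a variable, declared with the type whose components are its proper faces.
Thus every variable is a face of some \(x_i\), and globular maps
\(f:\Delta\to G\) correspond to words \(f\Delta\) in \(G\) with the same
operators and the same dimensions of letters. The \(x_i\) are the locally
maximal variables, or \emph{leaves}. If \(r=0\) then \(\Delta\) is a
\emph{disc}.

This restates the rules for pasting contexts in~\cite{fm,sa}. A derivation
there is a sequence of upward and downward moves. Its peaks are the \(x_i\),
its valleys have heights \(k_i\), and each ascent from a valley freely attaches
the next disc.

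\begin{definition}
  Cutting a word \(w\) at every operator less than \(j\) divides it into
  \emph{\(j\)-blocks}. To form \(\delta_j^-w\), replace each \(j\)-block by
  \(\delta_j^-\) of its first letter. To form \(\delta_j^+w\), replace each
  \(j\)-block by \(\delta_j^+\) of its last letter.
\end{definition}

For instance, given \(2\)-cells \(\alpha:f\to g\) and \(\beta:g\to h\) and a
\(1\)-cell \(k\), the two \(1\)-dimensional boundaries of
\(\alpha*_1\beta*_0k\) are \(f*_0k\) and \(h*_0k\).

For \(i<j\), the letters of a \(j\)-block and the letter replacing it all have
the same image under \(\delta_i^\eta\). It follows that \(\bd w\) is a word and
that \(\delta_i^\eta\bd w=\delta_i^\eta w\). This word has dimension \(j\) if
\(j<\dim w\), and is \(w\) otherwise. So the words in \(G\) form a globular set
\(G^*\), containing \(G\) as the words of one letter. A globular map acts on
words letter by letter, and this action commutes with \(\bd\).

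In a pasting context, the \emph{support} of a word is the set of faces of its
letters, and the support of a term is the set of faces of its free variables.
If \(\dim\Delta=n>0\), the usual source and target \(\partial^\pm\Delta\) have
the variables \(\supp(\delta_{n-1}^\pm\Delta)\).

\begin{definition}
  For a word \(w\) in a pasting context, define the \emph{unbiased type}
  \(U_w\) and the \emph{unbiased term} \(\ub w\) by recursion on \(\dim w\).
  Write \(\comp_\Delta[\sigma]\) for \(\Coh\Delta{U_\Delta}\sigma\).
  \begin{itemize}
  \item The components of \(U_w\) are the terms \(\ub{\bd w}\) for
    \(j<\dim w\).
  \item If \(w\) is a single letter then \(\ub w\) is that variable. Otherwise
    \(w=f\Delta\), where \(\Delta\) is not a disc, and
    \(\ub w\equiv\comp_\Delta[f]\).
  \end{itemize}
\end{definition}

In particular the declared type of a variable \(v\) is \(U_v\), and
\(\supp\ub w=\supp(w)\). For a globular map \(f\) between pasting contexts we
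have \(\sub{\ub w}f\equiv\ub{fw}\) and \(\sub{U_w}f\equiv U_{fw}\).

\subsection{Typing}

The typing rules refer to an equality, which for \(\Catt\) itself is
\(\equiv\). Let \(\ty(v)\) be the declared type of \(v\), and let
\(\ty(\Coh\Delta A\sigma)\equiv\sub A\sigma\). A context is valid if each
declared type is valid in the part preceding it. Pasting contexts are valid. In
a valid context \(\Gamma\) the rules are as follows.
\begin{itemize}
\item \(\Gamma\vdash t:B\) if \(t\) is valid in \(\Gamma\) and \(B=\ty(t)\).
\item \(\Gamma\vdash\star\); and \(\Gamma\vdash s\to_At\) if \(\Gamma\vdash A\),
  \(\Gamma\vdash s:A\) and \(\Gamma\vdash t:A\).
\item \(\Gamma\vdash\sigma:\Delta\) if \(\Delta\) is valid and
  \(\Gamma\vdash\sigma(v):\sub B\sigma\) for each \((v:B)\) in \(\Delta\).
\item The variables of \(\Gamma\) are valid. A coherence
  \(\Coh\Delta{s\to_At}\sigma\) is valid if \(\Delta\vdash s\to_At\) and
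  \(\Gamma\vdash\sigma:\Delta\), and one of two \emph{support conditions}
  holds, where \(n=\dim\Delta\):
  \begin{itemize}
  \item \(n>0\), \(\supp(s)=\supp(\delta_{n-1}^-\Delta)\) and
    \(\supp(t)=\supp(\delta_{n-1}^+\Delta)\);
  \item \(\supp(s)\cup\supp(t)=\supp(\Delta)\).
  \end{itemize}
\end{itemize}

\section{Insertion}
\label{sec:insertion}

If \(*_1\) binds more tightly than \(*_0\), the brackets in
\((\alpha*_1\beta)*_0\gamma\) can be dropped, while those in
\((\alpha*_0\gamma)*_1\beta\) cannot. In general, an expression with one layer
of brackets is a word whose letters are words.

\begin{definition}
  A word \(W=w_0*_{k_1}\cdots*_{k_r}w_r\) in \(G^*\) is \emph{redundant} if
  every operator inside each \(w_i\) is at least as large as the operators of
  \(W\) adjacent to \(w_i\). Its \emph{flattening} \(W^\flat\) is obtained by
  writing out each \(w_i\) in place.
\end{definition}

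If \(k\) is adjacent to \(w_i\), then \(w_i\) is a single \(k\)-block, so its
\(k\)-source is that of its first letter and its \(k\)-target is that of its
last. Moreover it has dimension greater than \(k\) exactly when all its letters
do. So, given the inequalities on operators, \(W\) is a word in \(G^*\) if and
only if \(W^\flat\) is a word in \(G\).

\begin{lemma}\label{lem:flat}
  If \(W\) is redundant then so is \(\bd W\), and
  \((\bd W)^\flat=\bd(W^\flat)\).
\end{lemma}
\begin{proof}
  Consider one \(j\)-block of \(W\). If it is a single word \(w_i\), it
  contributes \(\bd w_i\) to both sides. The operators of \(\bd w_i\) are among
  those of \(w_i\), so they satisfy the required inequalities.

  Otherwise each word in the block is adjacent to an operator at least \(j\),
  and so contains only operators at least \(j\). The block therefore flattens
  to a single \(j\)-block of \(W^\flat\). It contributes the same single letter
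  to both sides, namely \(\delta_j^-\) of the first letter of that block or
  \(\delta_j^+\) of the last. A single letter has no operators to check.
\end{proof}

\begin{definition}[Insertion]
  Let \(x\) be a leaf of \(\Delta\). A pasting context \(\Theta\), not a disc,
  \emph{fits at \(x\)} if \(\dim\Theta=\dim x\) and every operator of
  \(\Theta\) is at least as large as those adjacent to \(x\). The
  \emph{insertion} \(\Delta\ll_x\Theta\) is then the pasting context obtained
  by replacing the letter \(x\) with the word \(\Theta\).
\end{definition}

Put \(\Delta'=\Delta\ll_x\Theta\). It has the same dimension as \(\Delta\).
Bracketing its segment \(\Theta\) gives a redundant word, and hence a globular
map \(K:\Delta\to(\Delta')^*\) with \(Kx=\Theta\) and \(Ky=y\) for the other
leaves \(y\). Since \((K\Delta)^\flat=\Delta'\), Lemma~\ref{lem:flat} shows
that
\begin{equation}\label{eq:boundary}
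  K(\bd\Delta)\text{ is redundant and flattens to }\bd\Delta'.
\end{equation}

We can build \(\Delta\) from the disc on \(x\) by attaching the other discs one
at a time, working outwards, each along one face. Attaching the same discs to
\(\Theta\) builds \(\Delta'\). So the variables of \(\Delta'\) are those of
\(\Theta\) together with those variables \(v\) of \(\Delta\) which are not
faces of \(x\), and \(Kv=v\) for the latter.

\begin{definition}
  The \emph{external substitution} is given by \(\kappa(v)\equiv\ub{Kv}\) for
  \(v\) in \(\Delta\). Given substitutions \(\sigma\) on \(\Delta\) and \(\tau\)
  on \(\Theta\), the \emph{inserted substitution} \(\sigma\ll_x\tau\) agrees
  with \(\tau\) on \(\Theta\) and with \(\sigma\) on the other variables of
  \(\Delta'\).
\end{definition}

These are the operations of~\cite{sa}. In the tree of \(\Delta\), the leaf
\(x_i\) has height \(\dim x_i\), and the paths to \(x_{i-1}\) and \(x_i\)
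separate at height \(k_i\). The branching height of \(x\) is thus its largest
adjacent operator (or \(0\) if there is none), and the linear height of
\(\Theta\) is its least operator. Our inequality is therefore the height
condition of~\cite{sa}. Inserting the tree replaces \(x\) by the leaves of
\(\Theta\) and keeps the heights at which neighbouring leaves separate. As
there, \(\kappa\) sends each face of \(x\) to the corresponding face of the
composite of \(\Theta\), which presupposes \(\dim\Theta=\dim x\), and fixes the
other variables.

\subsection{\texorpdfstring{\(\Cattsa\)}{Catt-sa}}

Equality in \(\Cattsa\) is generated simultaneously with typing. We record its
context, which~\cite{sa} leaves implicit. The judgement \(\Gamma\vdash s=t\) is
reflexive, symmetric and transitive, and has two further rules.
\begin{itemize}
\item (Congruence) If \(\Delta\vdash A=A'\) and \(\Gamma\vdash\sigma=\sigma'\)
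  then \(\Gamma\vdash\Coh\Delta A\sigma=\Coh\Delta{A'}{\sigma'}\).
\item (Insertion) If \(\Coh\Delta A\sigma\) is valid in \(\Gamma\), \(\Theta\)
  fits at \(x\), and \(\Gamma\vdash\sigma(x)=\comp_\Theta[\tau]\), then
  \[
    \Gamma\vdash\Coh\Delta A\sigma
    =\Coh{\Delta\ll_x\Theta}{\sub A\kappa}{\sigma\ll_x\tau}.
  \]
\end{itemize}

The usual structural properties hold. Conversion is built into the typing
rules, and subterms of valid terms are valid in their respective contexts. By
induction on \(t\), if \(\sigma=\sigma'\) then \(\sub t\sigma=\sub t{\sigma'}\).
All judgements are preserved by weakening and by valid substitutions \(\theta\),
by simultaneous induction on derivations. Indeed, the variable case is the
validity of \(\theta\), and every other rule commutes with substitution, using
\(\sub{(\sigma\ll_x\tau)}\theta\equiv\sub\sigma\theta\ll_x\sub\tau\theta\) for
insertion. In particular \(\ty(t)\) is valid whenever \(t\) is.

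\subsection{Properties of Equality}
\label{sec:prop-eq}

Our aim here is to show that equal terms have the same types.

\begin{lemma}\label{lem:valid}
  If \(w\) is a word in a pasting context \(\Gamma\), then \(\Gamma\vdash U_w\)
  and \(\Gamma\vdash\ub w:U_w\).
\end{lemma}
\begin{proof}
  Use induction on \(n=\dim w\), the case \(n=0\) being immediate. The words
  \(\delta_{n-1}^\pm w\) have the same unbiased type, so \(U_w\) is valid by
  induction. If \(w\) is a letter we are done. Otherwise write \(w=f\Delta\).
  The type \(U_\Delta\) is valid by the same argument, and it meets the first
  support condition. The substitution \(f\) is valid because
  \(\sub{U_v}f\equiv U_{fv}\). Hence \(\ub w\) has type
  \(\sub{U_\Delta}f\equiv U_w\).
\end{proof}

\begin{lemma}\label{lem:supp}
  Let \(\Gamma\) be a pasting context. If \(\Gamma\vdash s=t\) then
  \(\supp(s)=\supp(t)\). If \(\Gamma\vdash t:B\) then every component of \(B\)
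  has support contained in \(\supp(t)\).
\end{lemma}
\begin{proof}
  Use simultaneous induction on derivations. The second claim holds for
  \(\ty(t)\) by inspection, and passes to \(B\) through the premise
  \(B=\ty(t)\). For the first claim, only insertion needs an argument. It
  replaces \(\sigma(x)\) by the terms of \(\tau\), which together have the same
  support by induction. It also discards the components of \(\sub{U_x}\sigma\).
  Their supports lie in that of \(\sigma(x)\), by induction on the
  subderivation of \(\Gamma\vdash\sigma(x):\sub{U_x}\sigma\).
\end{proof}

\begin{prop}\label{prop:inv}
  If \(\Gamma\vdash s=t\), then for every \(B\) we have \(\Gamma\vdash s:B\) if
  and only if \(\Gamma\vdash t:B\).
\end{prop}
\begin{proof}
  Use induction on the derivation of the equality. Reflexivity, symmetry and
  transitivity are immediate. For congruence, suppose \(\Coh\Delta A\sigma\) is
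  valid. Then \(A'\) and \(\sigma'\) are valid by induction and conversion, the
  support condition transfers by Lemma~\ref{lem:supp}, and
  \(\sub A\sigma=\sub{A'}\sigma=\sub{A'}{\sigma'}\). The converse is symmetric.

  For insertion the left side is valid, and we must show that the right side is
  valid with an equal type. Put \(\rho=\sigma\ll_x\tau\). By induction,
  \(\comp_\Theta[\tau]\) has the type of \(\sigma(x)\). So \(\tau\) is valid and
  \(\sub{U_\Theta}\tau=\sub{U_x}\sigma\). It follows that
  \begin{equation}\label{eq:triangle}
    \sub{\kappa(v)}\rho=\sigma(v)\qquad\text{for all \(v\) in \(\Delta\)}.
  \end{equation}
  For a proper face of \(x\) this is a component of the equation just obtained,
  for \(x\) it is a premise, and for any other variable it holds by definition.

  Since \(K\) is globular, \(\sub{U_v}\kappa\equiv U_{Kv}\). So \(\kappa\) is
  valid by Lemma~\ref{lem:valid}, and hence so is \(\sub A\kappa\). The
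  substitution \(\rho\) is valid on \(\Theta\) because \(\tau\) is. Any other
  variable \(v\) of \(\Delta'\) is declared with type \(\sub{U_v}\kappa\), where
  \(U_v\) is its type in \(\Delta\), and \(\rho(v)\equiv\sigma(v)\) has type
  \(\sub{U_v}\sigma=\sub{\sub{U_v}\kappa}\rho\) by~\eqref{eq:triangle}. Thus
  \(\rho\) is valid. The same equation gives
  \(\sub{\sub A\kappa}\rho=\sub A\sigma\).

  It remains to check the support condition. For a set \(S\) of variables of
  \(\Delta\), put \(\widehat S=\bigcup_{v\in S}\supp(Kv)\). Replacing \(v\) by a
  face can only shrink \(\supp(Kv)\), so closing \(S\) under faces does not
  change \(\widehat S\). Hence \(S\mapsto\widehat S\) takes \(\supp(a)\) to
  \(\supp(\sub a\kappa)\) for any term \(a\), and by~\eqref{eq:boundary} it
  takes \(\supp(\bd\Delta)\) to \(\supp(\bd\Delta')\). The choices
  \(j=\dim\Delta-1\) and \(j=\dim\Delta\) transfer the first and second support
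  conditions respectively.
\end{proof}

\section{Reduction}
\label{sec:reduction}

We now direct the insertion rule and drop its typing premise.

\begin{definition}
  If \(\sigma(x)\equiv\comp_\Theta[\tau]\) and \(\Theta\) fits at \(x\), there
  is a \emph{head step}
  \[
    \Coh\Delta A\sigma\rto
    \Coh{\Delta\ll_x\Theta}{\sub A\kappa}{\sigma\ll_x\tau}.
  \]
  A term, type or substitution reduces by a head step in any one subterm. We
  write \(\rto^*\) for a sequence of zero or more steps, and call a term
  \emph{normal} if it admits no step.
\end{definition}

\begin{lemma}\label{lem:sr}
  If \(s\) is valid in \(\Gamma\) and \(s\rto^*t\), then \(\Gamma\vdash s=t\)
  and \(t\) is valid.
\end{lemma}
\begin{proof}
  It suffices to treat one step. The subterm being reduced is valid, so the
  insertion and congruence rules give \(s=t\). Now apply
  Proposition~\ref{prop:inv}.
\end{proof}

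\subsection{Termination}

Call an occurrence of a coherence in a term \emph{outer} if it does not lie
inside the type of another coherence. A head step removes an outer coherence
but may enlarge a type. We control the types by induction on a rank.

\begin{theorem}\label{thm:sn}
  Every reduction sequence of terms, types or substitutions is finite, whether
  or not they are valid.
\end{theorem}
\begin{proof}
  It suffices to treat terms. Let the \emph{rank} of a variable be its
  dimension, and let the rank of \(\Coh\Delta A\sigma\) be the largest of the
  numbers \(\operatorname{rank}\sigma(v)\) and
  \(1+\operatorname{rank}A_j^\epsilon\). By induction on dimension,
  \(\operatorname{rank}\ub w\leq\dim w\). Thus
  \(\operatorname{rank}\kappa(v)\leq\operatorname{rank}v\), so applying
  \(\kappa\) does not increase rank, and neither does reduction.

  Suppose the theorem holds below rank \(n\), and let \(t\) have rank at most
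  \(n\). The components of the type of an outer coherence of \(t\) have rank
  less than \(n\). As reduction is finitely branching, that type has a longest
  reduction sequence. Let \(h(t)\) be the sum of these lengths over all outer
  coherences, and let \(c(t)\) be the number of outer coherences.

  A head step at an outer coherence decreases \(c\), since it removes the
  coherence \(\comp_\Theta\) and duplicates no argument. Any other step lies in
  the type of an outer coherence, so it fixes \(c\) and decreases \(h\). Hence
  \((c,h)\) decreases lexicographically.
\end{proof}

\subsection{Confluence}

\begin{definition}
  A \emph{skeleton} is formed in the same way as a term, except that a
  coherence has arguments only at its leaves. The skeleton of a term is given
  by \(|v|\equiv v\) and
  \[
    |\Coh\Delta A\sigma|\equiv
    \Coh\Delta{|A|}{\,|\sigma(x_0)|,\dots,|\sigma(x_r)|\,}.
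  \]
\end{definition}

When working with skeletons we keep the notations \(U_w\), \(\ub w\), \(\comp\)
and \(\kappa(v)\) for the corresponding skeletons. Note that \(\kappa\) is
still defined on all variables. Skeletons reduce by the rule
\[
  \Coh\Delta A{\vec p,\comp_\Theta[\vec u],\vec q\,}\rto
  \Coh{\Delta\ll_x\Theta}{\sub A\kappa}{\vec p,\vec u,\vec q\,},
\]
applied in any subterm, where the displayed composite is the argument at \(x\)
and \(\Theta\) fits at \(x\). The proof of Theorem~\ref{thm:sn} applies to this
reduction unchanged. Fitting depends only on \(\Delta\), \(x\) and \(\Theta\),
so steps are preserved by substitution. Also, reducing the values of a
substitution \(\theta\) induces a reduction of \(\sub a\theta\).

Write \(\approx\) for the equivalence relation on skeletons generated by
\(\rto\). An induction on derivations gives
\begin{equation}\label{eq:sound}
  \Gamma\vdash s=t\quad\Longrightarrow\quad|s|\approx|t|.
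\end{equation}
In the insertion case, convert the argument at \(x\) to
\(|\comp_\Theta[\tau]|\) and take one step.

\begin{lemma}\label{lem:unbiased}
  The following reductions of skeletons exist.
  \begin{itemize}
  \item[(a)] Let \(\Delta\) and \(\Gamma\) be pasting contexts, let
    \(K:\Delta\to\Gamma^*\) be any globular map, and put
    \(\kappa(v)\equiv\ub{Kv}\). If \(w\) is a word in \(\Delta\) and \(Kw\) is
    redundant, then \(\sub{\ub w}\kappa\rto^*\ub{(Kw)^\flat}\).
  \item[(b)] For every insertion,
    \(\sub{U_\Delta}\kappa\rto^*U_{\Delta\ll_x\Theta}\).
  \end{itemize}
\end{lemma}
\begin{proof}
  By~\eqref{eq:boundary}, part (b) for \(\dim\Delta=n\) follows from part (a)
  for words of dimension less than \(n\). By induction it therefore suffices to
  prove (a) for \(\dim w=n\), assuming (b) in dimension \(n\).

  If \(w\) is a letter there is nothing to prove. Otherwise write
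  \(Kw=w_0*_{k_1}\cdots*_{k_r}w_r\). Then
  \(\sub{\ub w}\kappa\equiv\comp_\Xi[\ub{w_0},\dots,\ub{w_r}]\), where \(\Xi\)
  has the shape of \(w\). By redundancy, each argument is a variable or a
  composite which fits at its leaf. Insert these composites one at a time,
  using (b) after each step to make the type unbiased again. The remaining ones
  still fit, since their adjacent operators do not change. The result is
  \(\ub{(Kw)^\flat}\).
\end{proof}

\begin{prop}\label{prop:skel}
  Reduction of skeletons is confluent.
\end{prop}
\begin{proof}
  First consider two successive insertions, from \(\Delta\) to \(\Delta'\) and
  then to \(\Delta''\), with maps \(K,K'\) and external substitutions
  \(\kappa,\kappa'\). For a leaf \(z\) of \(\Delta\), let \(w_z\) be the segment
  of \(\Delta''\) which has taken its place. The word \(K'(Kz)\) is a segment
  of \(K'\Delta'\), so it is redundant, and it flattens to \(w_z\).
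  Lemmas~\ref{lem:flat} and~\ref{lem:unbiased}(a) give
  \begin{equation}\label{eq:two}
    \sub{\kappa(\bd z)}{\kappa'}\equiv\sub{\ub{\bd Kz}}{\kappa'}
    \rto^*\ub{\bd w_z}.
  \end{equation}
  Every variable of \(\Delta\) has the form \(\bd z\). So
  \(\sub{\sub A\kappa}{\kappa'}\) reduces to a type which depends only on \(A\)
  and the segments \(w_z\) of \(\Delta''\).

  By Newman's lemma it suffices to join two single steps from one skeleton, and
  we use induction on that skeleton. If neither is a head step, they commute or
  lie in the same immediate subterm, where induction applies. So let the
  skeleton be \(\Coh\Delta A{\dots}\), and let the first step insert
  \(\comp_\Theta[\vec u]\) at \(x\). The type \(U_\Theta\) is normal, as all
  arguments occurring in it are variables. This leaves four possibilities for a
  different second step.
  \begin{enumerate}
  \item It lies in \(A\). The two steps commute, because steps are preserved by
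    \(\kappa\).
  \item It lies in another argument or in one of the \(\vec u\). The two steps
    commute, because the first keeps these arguments.
  \item It is a head step at another leaf. Neither insertion changes the
    operators adjacent to the other leaf, so each can be followed by the other.
    Both orders give the same context, arguments and segments \(w_z\), and the
    types are joined by~\eqref{eq:two}.
  \item It is a head step of \(\comp_\Theta[\vec u]\), inserting \(\Xi\) at a
    leaf \(y\) of \(\Theta\). As \(\Theta\) is not a disc, some operator \(m\)
    of \(\Theta\) is adjacent to \(y\). The operators of \(\Xi\) are at least
    \(m\), which is at least the operators adjacent to \(x\). Hence \(\Xi\)
    fits at \(y\) in \(\Delta\ll_x\Theta\), and \(\Theta'=\Theta\ll_y\Xi\) fits
    at \(x\) in \(\Delta\).

    After the first step, insert \(\Xi\) at \(y\). After the second, reduce the
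    inner type to \(U_{\Theta'}\) by Lemma~\ref{lem:unbiased}(b) and insert
    \(\Theta'\) at \(x\). Both results have the context \(\Delta\ll_x\Theta'\)
    and the same arguments. By~\eqref{eq:two}, with \(w_x=\Theta'\) and
    \(w_z=z\) otherwise, the type of the first reduces to that of the
    second.\qedhere
  \end{enumerate}
\end{proof}

We now return to terms, and recover the erased arguments from typing.

\begin{lemma}\label{lem:recover}
  If \(s\) and \(t\) are normal terms, valid in the same context, and
  \(|s|\approx|t|\), then \(s\equiv t\).
\end{lemma}
\begin{proof}
  Call a term \emph{tidy} if it and all its subterms have normal skeletons. We
  first prove the statement with ``tidy'' in place of ``normal'', by induction
  on \(s\). Proposition~\ref{prop:skel} gives \(|s|\equiv|t|\), which settles
  the case of a variable. Otherwise \(s\equiv\Coh\Delta A\sigma\) and
  \(t\equiv\Coh\Delta{A'}{\sigma'}\). By induction \(A\equiv A'\), and
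  \(\sigma(y)\equiv\sigma'(y)\) for every leaf \(y\). Any other variable is a
  proper face \(v=\bd y\) of a leaf, and validity gives
  \[ \sigma(v)=\ty(\sigma(y))_j^\epsilon
     \equiv\ty(\sigma'(y))_j^\epsilon=\sigma'(v). \]
  So \(\sigma(v)\equiv\sigma'(v)\) by~\eqref{eq:sound} and induction.

  It remains to show that a valid normal term \(t\) is tidy. By induction its
  proper subterms are tidy, so a step from \(|t|\) would be a head step. Then
  \(t\) would have an argument \(\Coh\Theta B\tau\) at a leaf where \(\Theta\)
  fits, with \(|B|\equiv|U_\Theta|\). The components of \(B\) are valid and
  tidy. Those of \(U_\Theta\) are valid by Lemma~\ref{lem:valid}, and tidy
  because all arguments in them are variables. The first paragraph gives
  \(B\equiv U_\Theta\). So \(t\) itself has a head step, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
  Every valid term \(t\) reduces to a unique normal term \(N(t)\), which is
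  valid. For \(s\) and \(t\) valid in \(\Gamma\),
  \[ \Gamma\vdash s=t\quad\Longleftrightarrow\quad N(s)\equiv N(t). \]
  Hence reduction is confluent on valid terms, and their definitional equality
  is the equivalence relation generated by steps between valid terms. The same
  holds for types and substitutions.
\end{theorem}
\begin{proof}
  Let \(s'\) and \(t'\) be any normal reducts of \(s\) and \(t\), which exist by
  Theorem~\ref{thm:sn}. By Lemma~\ref{lem:sr} they are reached through valid
  terms, and \(s=s'\) and \(t=t'\). So \(s'\equiv t'\) implies \(s=t\).
  Conversely, \(s=t\) implies \(|s'|\approx|t'|\) by~\eqref{eq:sound}, and then
  \(s'\equiv t'\) by Lemma~\ref{lem:recover}. Taking \(s\equiv t\) gives
  uniqueness, so every reduct of \(t\) reduces to \(N(t)\). Types and
  substitutions are handled one term at a time.
\end{proof}

\section{Typechecking}
\label{sec:check}

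Finding and performing a step are effective operations, so \(N\) is computable.

\begin{theorem}\label{thm:check}
  Equality of valid terms, types and substitutions is decidable, and so are all
  the typing judgements of \(\Cattsa\).
\end{theorem}
\begin{proof}
  Equality is decided by comparing normal forms. We decide validity of a term
  in a valid context by recursion on the term. A variable is looked up. For
  \(\Coh\Delta A\sigma\), first check that the components of \(A\) and the
  arguments are valid, and that \(A\) is an arrow satisfying a support
  condition. It remains to compare each \(\ty(A_j^\epsilon)\) with the part of
  \(A\) below dimension \(j\), and each \(\ty(\sigma(v))\) with
  \(\sub{U_v}\sigma\). All components of these types are now known to be valid,
  so the comparisons are decidable.

  If \(\Gamma\vdash t:B\) then \(B=\ty(t)\), so the components of \(B\) are
  valid by Proposition~\ref{prop:inv}. To decide this judgement, check that
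  \(t\) and those components are valid, and then compare \(B\) with \(\ty(t)\).
  The judgements for types, substitutions and contexts are finite lists of such
  checks, with contexts checked from left to right.
\end{proof}

\section{Unary Composites}
\label{sec:unary}

Write \((u)\) for a \emph{unary composite}, that is, a term \(\comp_D[\tau]\)
over a disc \(D\) whose leaf argument is \(u\). If such terms may be inserted,
the external substitution of~\cite{sa} sends \(x\) to \((x)\) and, up to
renaming, fixes the other variables. Showing only leaf arguments, this
\emph{unary insertion} is
\[
  \Coh\Delta A{\vec p,(u),\vec q\,}\rto
  \Coh\Delta{\sub A{x\mapsto(x)}}{\vec p,u,\vec q\,}.
\]
The disc case of the confluence proof in~\cite{sa} does not account for this
change of type, which can be permanent.

\begin{example}
  Let \(\Delta=\alpha*_1\beta\) and \(\Theta=\varphi*_0\psi\), with all four
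  leaves of dimension \(2\). Let \(\id(\alpha)=\Coh D{d\to d}\alpha\), where
  \(D\) is the disc on a \(2\)-cell \(d\). Let \(s\) be the term
  \(\comp_\Xi[\id(\alpha),\beta]\) over \(\Delta\), where \(\Xi\) joins a
  \(3\)-cell to a \(2\)-cell by \(*_1\). It is valid and has full support. Put
  \(u=\ub\Theta\), and extend \(\Theta\) by a \(2\)-dimensional variable \(b\)
  from the target of \(u\) to itself. In this context
  \[ t=\Coh\Delta{s\to s}{(u),b} \]
  is valid. Since \(\Theta\) fits at \(d\), we have \((u)\rto u\). So \(t\)
  reduces to \(\Coh\Delta{s\to s}{u,b}\), which is normal because \(\Theta\)
  does not fit at \(\alpha\).

  A unary insertion at \(\alpha\) gives the same arguments, but replaces
  \(\id(\alpha)\) in \(s\) by \(\Coh D{d\to d}{(\alpha)}\). The only reduct of
  this subterm is the normal term \(\Coh D{(d)\to(d)}\alpha\). Neither of the
  two is \(\id(\alpha)\), and neither can be inserted, since their types are
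  not unbiased. So \(t\) has two distinct normal forms.
\end{example}

The theories of~\cite{su,sua} include \emph{disc removal}, \((u)\rto u\). This
rule is enough to restore the theorem.

\begin{prop}
  Add unary insertion and disc removal to the reduction, and to the equality
  for valid left sides. Then Theorems~\ref{thm:sn}, \ref{thm:main}
  and~\ref{thm:check} still hold.
\end{prop}
\begin{proof}
  Both rules commute with substitution and pass to skeletons. The term \((x)\)
  has the same type, support and rank as \(x\), so the insertion cases of
  Lemma~\ref{lem:supp}, Proposition~\ref{prop:inv} and Theorem~\ref{thm:sn}
  cover unary insertion. If \((u)\) is valid, one of its premises gives \(u\)
  the type \(\ty((u))\), whose components are the other arguments of \((u)\).
  This extends Lemma~\ref{lem:supp} and Proposition~\ref{prop:inv} to disc
  removal. That rule does not raise rank, and at an outer coherence it
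  decreases \(c\), so termination also holds.

  For skeletons, first add disc removal alone. At the head it commutes with
  steps in its argument, and if that argument can be inserted then both steps
  give the same result. Below a head insertion it falls under case 1 or 2 of
  Proposition~\ref{prop:skel}, since the inserted composite is not unary. So
  this system is confluent. Both sides of a unary insertion reduce by disc
  removals to \(\Coh\Delta A{\vec p,u,\vec q\,}\). Adding unary insertion
  therefore leaves \(\approx\) unchanged, and so preserves confluence.

  Finally, a head step of \(|t|\) by either new rule again lifts to \(t\) once
  we know that a type \(B\) with \(|B|\equiv|U_D|\) is \(U_D\) itself. The proof
  of Lemma~\ref{lem:recover} supplies this for valid normal \(t\). The proofs of
  Theorems~\ref{thm:main} and~\ref{thm:check} then apply unchanged.
\end{proof}

\end{document}
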